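# On the all-loop solution of the ladder limit of the generalized Wilson-Maldacena loop in $\mathcal N=4$ SYM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, to all orders in perturbation theory, the planar ladder limit ($\zeta\gg1$, $\lambda\zeta^2$ fixed) of the Polchinski-Sully loop. Its expectation value on a circle was known to three loops and its beta function to five. We express the circular loop through a solution of the difference equation $y(p+1)+y(p-1)-2y(p)=-g/y(p)$ and reduce it to a single residue. This determines every order, and we give the four- and five-loop terms explicitly. We also find the all-loop beta function. It is rational in one scheme, while in minimal subtraction it follows from an equation involving Gamma functions. At the fixed point in $d=4-2\varepsilon$ the circular loop equals $(1-\varepsilon)\cos\pi\varepsilon+\pi^{-1}\sin\pi\varepsilon$. The difference equation extends to the latitude loop, whose angle is not renormalized in the ladder limit.

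## 1 Introduction

The ordinary Wilson loop and the Wilson-Maldacena loop [1] of $\mathcal N=4$ SYM are the members $\zeta=0$ and $\zeta=1$ of the family [2, 3]

$$
W^{(\zeta)}=\frac1N\,{\rm Tr}\,\mathcal P\exp\oint d\tau\,\big[iA_\mu\dot x^\mu+\zeta\,|\dot x|\,\Phi_m n^m\big],\qquad n^mn^m=1. \tag{1.1}
$$

For generic $\zeta$ supersymmetry is broken and $\zeta$ runs. In the planar theory, the highest power of $\zeta$ at each order in the 't Hooft coupling $\lambda$ is isolated by the ladder limit

$$
\lambda\to0,\qquad \zeta\to\infty,\qquad g\equiv\frac{\lambda\zeta^2}{8\pi^2}\ \ \text{fixed}. \tag{1.2}
$$

Only a free adjoint scalar survives, but the path ordering keeps the problem non-trivial.

Beccaria and Tseytlin [4] computed the circular loop in this limit to three loops. In terms of the bare coupling $g_0$ and their mode cutoff $\delta$,

$$
\langle W\rangle=1+\frac{\pi^2}{2}g_0^2+\pi^2\Big(2\log\delta-\frac53\Big)g_0^3+\dots. \tag{1.3}
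$$

They suggested that the limit might be exactly solvable and left the four-loop term open. The planar ladder beta function was later computed to five loops from a loop equation [5]. These appear to be the highest orders available. The resummations of [6, 7] concern a different limit, that of a large representation at fixed $N$.

Our aim is to solve the limit (1.2) to all orders. We write $z_k$ for the value of the Riemann zeta function at $k$.

We first find the beta function. There is a renormalized coupling $b=g+O(g^3)$ which obeys

$$
\mu\frac{db}{d\mu}=\frac{2b^2}{1+b} \tag{1.4}
$$

to all orders. The all-loop beta function in minimal subtraction is given by (2.9) and (2.10). It reproduces the five coefficients of [5].

Our main result is the all-loop formula (4.11) for the circle of radius $R$. With $b=b(1/R)$, its expansion is

$$
\langle W\rangle=1+\frac{\pi^2}{2}\Big[b^2-\frac{22}{3}b^3+\Big(63+\frac92z_2\Big)b^4-\Big(622+\frac{372}{5}z_2-56z_3\Big)b^5+\dots\Big]. \tag{1.5}
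$$

The first two terms in the bracket are equivalent to (1.3), and the others are new. At the Wilson-Fisher fixed point in $d=4-2\varepsilon$ the series sums to

$$
\langle W\rangle_*=(1-\varepsilon)\cos\pi\varepsilon+\frac{\sin\pi\varepsilon}{\pi}. \tag{1.6}
$$

Several ingredients come from earlier work. We start from the loop equation and its Laplace transform as given in [5], where the equation is attributed to K. Zarembo. On a straight line we reduce it to a differential equation that Broadhurst and Kreimer [8] found and solved in Yukawa theory. A related reduction was used for the multichannel Kondo model in [9]. Recovering RG functions from exact critical exponents is a standard large $N$ method [10]. Scaling solutions of similar equations are known for magnetic impurities in representations whose rank grows with $N$ [11]. The new steps for the closed loop are the identity (3.4), the difference equation (3.8) and the residue formula.

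In Sec. 2 we shall treat the straight line. In Sec. 3 we derive the difference equation for the circle and obtain (1.6). Sec. 4 contains the all-loop formula in four dimensions, and Sec. 5 the extension to the latitude loop. The Appendices give the expansion to five loops and an independent check of the four-loop term. All statements are meant order by order in the coupling.

## 2 Ladder beta function to all loops

### 2.1 Loop equation and its renormalization

Let $\mathcal W_0(\tau)$ be the sum of planar ladder diagrams on an arc of length $\tau$, with constant $n^m$. Each propagator contributes $g_0D$, where

$$
D_{\rm line}(\tau)=\tau^{2\varepsilon-2},\qquad D_{\rm circle}(\tau)=\Big(2R\sin\frac{\tau}{2R}\Big)^{2\varepsilon-2}. \tag{2.1}
$$

This is the regularization of [5], whose $\epsilon$ is our $2\varepsilon$. The diagrams are defined for ${\rm Re}\,\varepsilon>1$ and continued analytically.

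The propagator attached to the last insertion splits a planar diagram into two independent ones. Hence [5]

$$
\mathcal W_0'(\tau)=g_0\int_0^\tau d\tau'\,D(\tau')\,\mathcal W_0(\tau')\,\mathcal W_0(\tau-\tau'),\qquad \mathcal W_0(0)=1. \tag{2.2}
$$

Let $\mathcal L$ denote the Laplace transform, with variable $p$. We define

$$
\mathcal W=\frac{\mathcal W_0}{Z},\qquad g\mu^{2\varepsilon}=Z^2g_0,\qquad y(p)=\frac1{\mathcal L[\mathcal W](p)}. \tag{2.3}
$$

Then (2.2) becomes

$$
y=Zp-g\mu^{2\varepsilon}\,\mathcal L[D\,\mathcal W]. \tag{2.4}
$$

On the line, two derivatives remove both $Z$ and the double pole of the propagator:

$$
y''=-g\mu^{2\varepsilon}\,\mathcal L[\tau^{2\varepsilon}\mathcal W]. \tag{2.5}
$$

The transform on the right is obtained from $1/y$ by the linear operation

$$
p^{-s}\ \longmapsto\ \frac{\Gamma(s+2\varepsilon)}{\Gamma(s)}\,p^{-s-2\varepsilon}, \tag{2.6}
$$

which is regular near $s=1$, $\varepsilon=0$.

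Each order of $y$ is $p$ times a polynomial in $(\mu/p)^{2\varepsilon}$. If the lower orders are finite as $\varepsilon\to0$, then (2.5) shows that the pole part of the next order has vanishing second derivative. It is therefore a constant times $p$, and is cancelled by a pure pole term in $Z$. Thus $y$ is finite to all orders, and $g$ is the minimal subtraction (MS) coupling. At one loop,

$$
Z=1-\frac{g}{2\varepsilon}+\dots,\qquad y'\big|_{\varepsilon=0}=1-g\Big(\log\frac p\mu+\gamma_{\rm E}\Big)+\dots. \tag{2.7}
$$

### 2.2 Minimal subtraction

As usual in MS,

$$
\mu\frac{dg}{d\mu}=2g\,\big[B(g)-\varepsilon\big],
$$

where $B=g+\dots$ does not depend on $\varepsilon$. In four dimensions $\beta_\zeta=\zeta B(g)$. The fixed point $g_*(\varepsilon)$ and its exponent $\omega$ are defined by

$$
B(g_*)=\varepsilon,\qquad \omega=2g_*B'(g_*).
$$

The combination $Y=y/(\sqrt g\,\mu^\varepsilon)$ is RG invariant by (2.3). Since $y$ is a power series in $g$ and $\varepsilon$, we may expand it around $g_*$. The RG equation and dimensional analysis give

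$$
Y=C\,p^{1-\varepsilon}\Big[1+\kappa\,(g-g_*)\,(p/\mu)^{\omega}+O\big((g-g_*)^2\big)\Big]. \tag{2.8}
$$

The factor $g^{-1/2}$ in $Y$ implies $\kappa=-1/(2g_*)+O(1)$, so $\kappa\neq0$.

Insert (2.8) into (2.5) and use (2.6). The zeroth and first orders in $g-g_*$ give

$$
C^2\varepsilon(1-\varepsilon)=\frac{\Gamma(1+\varepsilon)}{\Gamma(1-\varepsilon)},\qquad
C^2(\omega-\varepsilon)(1+\omega-\varepsilon)=\frac{\Gamma(1+\varepsilon-\omega)}{\Gamma(1-\varepsilon-\omega)}.
$$

Their ratio is an exact equation for the exponent,

$$
\frac{(\omega-\varepsilon)(1+\omega-\varepsilon)}{\varepsilon(1-\varepsilon)}=\frac{\Gamma(1-\varepsilon)\,\Gamma(1+\varepsilon-\omega)}{\Gamma(1+\varepsilon)\,\Gamma(1-\varepsilon-\omega)}. \tag{2.9}
$$

Set $\omega=2\varepsilon\,\Omega(\varepsilon)$. At $\varepsilon=0$ the equation reads $2\Omega-1=1$. By the implicit function theorem it has a unique power series solution, which is analytic near $\varepsilon=0$.

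The definitions of $g_*$ and $\omega$ now say that $gB'=B\,\Omega(B)$. Integrating,

$$
g=B\,\exp\int_0^B\frac{d\varepsilon}{\varepsilon}\Big[\frac1{\Omega(\varepsilon)}-1\Big]. \tag{2.10}
$$

This determines the MS beta function to all loops and shows that its series has a non-zero radius of convergence.

To expand it, note that the logarithm of the right side of (2.9) is

$$
\sum_{k\ge2}\frac{z_k}{k}\big[(\omega-\varepsilon)^k-(\omega+\varepsilon)^k+\varepsilon^k-(-\varepsilon)^k\big].
$$

Solving by iteration, we get

$$
\begin{aligned}
\Omega={}&1-\varepsilon+(2-2z_2)\varepsilon^2-(6-8z_2+4z_3)\varepsilon^3+(20-30z_2+20z_3+10z_4)\varepsilon^4\\
&-(72-124z_2+84z_3+84z_4-40z_2z_3+24z_5)\varepsilon^5+\dots,
\end{aligned}
$$

and hence

$$
\begin{aligned}
B={}&g-g^2+(2-z_2)g^3-\tfrac13(17-16z_2+4z_3)g^4+\big(\tfrac{58}{3}-\tfrac{74}{3}z_2+\tfrac{29}{3}z_3+\tfrac{25}{4}z_4\big)g^5\\
&-\tfrac15\big(370-578z_2+270z_3+339z_4-64z_2z_3+24z_5\big)g^6+\dots.
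\end{aligned} \tag{2.11}
$$

The first five coefficients equal $2^nq_n$, with the $q_n$ of eq. (1.10) in [5]. The six-loop term is the first new one.

### 2.3 A scheme with a rational beta function

At $\varepsilon=0$, eq. (2.5) is $yy''=-g$, the equation studied in [8]. Its first integral defines an RG invariant scale $\Lambda$:

$$
\frac{y'^2}{2g}+\log\frac{y}{\sqrt g}+\gamma_{\rm E}=\log\Lambda. \tag{2.12}
$$

Define $b(\mu)$ as the value of $g/y'^2$ at the point where $e^{\gamma_{\rm E}}y/y'=\mu$. Then (2.12) reads

$$
\frac1{2b}-\frac12\log b=\log\frac\Lambda\mu, \tag{2.13}
$$

and differentiation gives (1.4). From (2.7) we have $b=g+O(g^3)$. The higher terms follow from $gB\,db/dg=b^2/(1+b)$:

$$
b=g+(z_2-1)g^3+\tfrac13(7-8z_2+2z_3)g^4+\dots. \tag{2.14}
$$

## 3 Circular loop and a difference equation

### 3.1 Integral representation

The closed loop is $\langle W\rangle=\mathcal W_0(2\pi R)$. The open arc needs the divergent factor $Z$, so closing the arc does not commute with the limit $\varepsilon\to0$. We therefore look for a representation in which $Z$ cancels.

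Continue $D_{\rm circle}$ and $\mathcal W_0$ to ${\rm Im}\,\tau<0$, and use the boundary values to define them for $\tau>2\pi R$. This does not affect arcs of length up to $2\pi R$. In the variable $t=i\tau/R$, the loop equation keeps its form with

$$
D(t)=\Big(2\sinh\frac t2\Big)^{2\varepsilon-2},\qquad g_0\to\hat g_0=(-iR)^{2\varepsilon}g_0,\qquad \mu\to\hat\mu=-i\mu R. \tag{3.1}
$$

From now on we regard $\mathcal W_0$ as a function of $t$, so the loop closes at $t=2\pi i$. The variable $p$ is conjugate to $t$. Laplace transforms are taken along the positive imaginary $t$ axis and converge in a lower half-plane of $p$. For large ${\rm Re}\,p$ they can be rotated to the real $t$ axis.

Write $y_\pm=y(p\pm1)$ and consider

$$
K(p)=\frac{y_+-y_-}{2y}-\frac12\log\frac{y_+}{y_-}. \tag{3.2}
$$

This is unchanged by rescaling $y$, so we may evaluate it on the bare function $y/Z$. A shift $p\to p\pm1$ corresponds to multiplication by $e^{\mp t}$. Using (2.4), we find $K=\mathcal L[k]$ with

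$$
k(t)=\mathcal W_0(t)+\hat g_0\int_0^tdt'\,\sinh t'\;D(t')\,\mathcal W_0(t')\,\mathcal W_0(t-t')-\sinh t\,\Big[\frac1t-\ell(t)\Big], \tag{3.3}
$$

where $\mathcal L[\ell]=\log\frac{y}{Zp}$. For ${\rm Re}\,\varepsilon>1$ the functions $D$, $\mathcal W_0$ and $\ell$ are continuous.

Now put $t=2\pi i$. The last term vanishes because $\sinh2\pi i=0$. The integral also vanishes, since under $t'\to2\pi i-t'$ the factor $\sinh t'$ is odd and the rest of the integrand is even. Hence $k(2\pi i)=\langle W\rangle$, that is,

$$
\langle W\rangle=\int_{-\infty-ic}^{\infty-ic}\frac{dp}{2\pi i}\;e^{2\pi ip}\,\Big[\frac{y_+-y_-}{2y}-\frac12\log\frac{y_+}{y_-}\Big]. \tag{3.4}
$$

Here $c>0$ is chosen so that the contour passes below all singularities.

### 3.2 Removing the regulator

On the circle, the second derivative in (2.5) is replaced by a second difference, which multiplies $D$ by $(2\sinh\frac t2)^2$. Expanding $(2\sinh\frac t2)^{2\varepsilon}$ in exponentials, we get from (2.4)

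$$
y_++y_--2y=-g\hat\mu^{2\varepsilon}\sum_{n\ge0}(-1)^n\binom{2\varepsilon}{n}\frac1{y(p+n-\varepsilon)}. \tag{3.5}
$$

The binomial coefficients are $O(n^{-1-2{\rm Re}\,\varepsilon})$, so the sum converges absolutely near $\varepsilon=0$.

Below, $\eta$ denotes a positive exponent which, at a given loop order, can be made arbitrarily small by taking $|\varepsilon|$ small. The propagator (3.1) is the line propagator times an even series $1+O(t^2)$. Transforming the small $t$ expansion term by term gives the boundary condition

$$
y(p)=y_{\rm line}(p)+O(p^{-1+\eta}),\qquad p\to\infty,\quad |\arg p|\le\tfrac\pi4, \tag{3.6}
$$

where $y_{\rm line}$ has the same $Z$ and is evaluated at $\hat\mu$.

A function with vanishing second difference that decays as $p\to+\infty$ is zero. Thus (3.5) and (3.6) determine $y$ uniquely at each order. The same argument, applied inductively to the pole part in $\varepsilon$, shows that $y$ is finite at $\varepsilon=0$.

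We also need bounds in the half-plane ${\rm Im}\,p\le-c$. Suppose that $1/y=O(|p|^{-1+\eta})$ at lower orders. The right side of (3.5) then obeys a bound of the same form. Summing (3.5) once and twice, over the $O(|p|)$ steps that separate $p$ from the region (3.6), gives

$$
y_\pm-y=O(|p|^{\eta}),\qquad y=O(|p|^{1+\eta}). \tag{3.7}
$$

Expanding $1/y$ around $1/p$ closes the induction. The bounds are uniform near $\varepsilon=0$ and also hold for ${\rm Re}\,\varepsilon>0$.

The function $K$ is at least quadratic in $(y_\pm-y)/y$, so $K=O(|p|^{-2+\eta})$. We may therefore continue (3.4) to $\varepsilon=0$ under the integral sign. Only the term $n=0$ of (3.5) survives:

$$
y(p+1)+y(p-1)-2y(p)=-\frac{g}{y(p)}. \tag{3.8}
$$

Eqs. (3.4), (3.6) and (3.8) give the renormalized circular loop to all orders. They also show that it needs no renormalization other than that of $g$.

### 3.3 Wilson-Fisher fixed point

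At $g=g_*(\varepsilon)$ the solution of (3.5) is elementary. Introduce

$$
P_s(p)=\frac{\Gamma(p+\frac{1-s}2)}{\Gamma(p+\frac{1+s}2)}=\frac1{\Gamma(s)}\,\mathcal L\Big[\big(2\sinh\tfrac t2\big)^{s-1}\Big]=p^{-s}\big[1+O(p^{-2})\big].
$$

These functions obey the same rules as the powers $p^{-s}$ on the line. We have $P_sP_{-s}=1$, the second difference of $P_s$ is $s(s+1)P_{s+2}$, and multiplication by $(2\sinh\frac t2)^{2\varepsilon}$ acts as in (2.6).

It follows that $Y=C\,P_{\varepsilon-1}$ solves (3.5) and (3.6), with the constant $C$ of (2.8). By uniqueness it is the required solution. Then

$$
K=\frac{(1-\varepsilon)\,p}{p^2-\frac{\varepsilon^2}4}-\frac12\log\frac{p+1-\frac\varepsilon2}{p-1+\frac\varepsilon2}+\frac12\log\frac{p+\frac\varepsilon2}{p-\frac\varepsilon2},
$$

whose inverse transform is

$$
k(t)=(1-\varepsilon)\cosh\frac{\varepsilon t}2-\frac{\sinh(1-\frac\varepsilon2)t}{t}+\frac{\sinh\frac{\varepsilon t}2}{t}.
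$$

Setting $t=2\pi i$ gives (1.6).

The derivative of (1.6) is $-\pi(1-\varepsilon)\sin\pi\varepsilon$. Thus $\langle W\rangle_*<1$ for small $\varepsilon>0$, in agreement with the defect $g$-theorem [12]. The same function, with $\varepsilon\to2\Delta$, was found in [13] for the drop of the $g$-function along a different planar flow, driven by a bilinear of fundamental operators of dimension $\Delta$.

## 4 All-loop expectation value in four dimensions

In the variables $X=(y_--y)/\sqrt g$ and $Y=y/\sqrt g$, eq. (3.8) is the area-preserving map $(X,Y)\to(X+1/Y,\;Y-X-1/Y)$. This map is known from the restricted three-body problem [14]. We shall show that $\langle W\rangle$ measures the mismatch between the conserved quantities defined at the two ends of an orbit. Such mismatches are familiar from the theory of separatrix splitting [15].

### 4.1 Conserved quantity

Define

$$
\xi=\frac{y}{y_+-y},\qquad h=\frac{g}{(y_+-y)^2}, \tag{4.1}
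$$

so that $\xi=p+O(g)$ and $h=g+O(g^2)$. By (3.8), the shift $p\to p+1$ acts as

$$
(\xi,h)\to\Big(\frac n\rho,\frac h{\rho^2}\Big),\qquad n=\xi+1,\qquad \rho=1-\frac hn. \tag{4.2}
$$

Guided by (2.12), we look for an invariant of the form

$$
I(\xi,h)=\frac1{2h}-\frac12\log h+f(\xi,h),\qquad f=\sum_{k\ge0}h^kf_k(\xi), \tag{4.3}
$$

with $f-\log\xi\to\gamma_{\rm E}$ as $\xi\to+\infty$. Invariance under (4.2) is the linear equation

$$
f\Big(\frac n\rho,\frac h{\rho^2}\Big)-f(n-1,h)=\frac1n-\frac h{2n^2}-\log\rho. \tag{4.4}
$$

At order $h^k$ it reads $f_k(n)-f_k(n-1)=S_k(n)$, where $S_k$ is built from the lower $f_j$.

The part $\log\xi$ of $f$ accounts for the term $-\log\rho$. The remainder of each lower $f_j$ is $O(1/n)$, and it enters $S_k$ with a derivative or a factor $1/n$. Hence $S_k=O(n^{-2})$ for $k\geq1$, and the unique solution is

$$
f_0=\psi(1+\xi)+\gamma_{\rm E},\qquad f_k(\xi)=-\sum_{m\ge1}S_k(\xi+m)\quad(k\ge1), \tag{4.5}
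$$

with $\psi=\Gamma'/\Gamma$. Each $f_k$ is meromorphic, with poles only at the negative integers.

The first two sources are

$$
S_1=\frac1n-\frac1{2n^2}-\psi'(n+1),\qquad S_2=3\psi'(n+1)+n\psi''(n+1)-\frac2n+\frac1{2n^2},
$$

and they give

$$
f_1=1-(\xi+\tfrac12)\psi'(1+\xi),\qquad f_2=\tfrac12\xi(\xi+1)\psi''(1+\xi)+3(\xi+\tfrac12)\psi'(1+\xi)-\tfrac52. \tag{4.6}
$$

On our solution $I$ is periodic in $p$. By (3.6), it tends to the left side of (2.12) as $p\to+\infty$. It is therefore constant:

$$
I(\xi,h)=\log\hat\Lambda,\qquad \hat\Lambda=-i\Lambda R. \tag{4.7}
$$

This fixes $h$ as a function of $\xi$.

It remains to find $\xi(p)$. The map preserves $I$ and the area form $dy\wedge dy_+\propto d\xi\wedge d(1/h)$. On a level curve of $I$ it therefore preserves the one-form $d\xi/V$, where

$$
V=-2h^2\partial_hI=1+h-2h^2\partial_hf.
$$

Thus $V^{-1}d\xi/dp$ is periodic in $p$. As $p\to+\infty$, both $V$ and $d\xi/dp\simeq1-yy''/y'^2$ approach $1+h$. The periodic function is then equal to 1, and

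$$
p=p_0+\int_0^\xi\frac{d\xi'}{V}. \tag{4.8}
$$

The constant $p_0=O(g)$ is the zero of $y$ near the origin. Its value will not be needed.

### 4.2 Reduction to a residue

Eq. (3.8) implies that $K$ is a total difference:

$$
K(p)=H(p-1)-H(p),\qquad H=\frac{(y_+-y)^2}{2g}+\frac12\log\frac{y\,y_+}{g}+\gamma_{\rm E}.
$$

The sum of $K(p+m)$ over integers $m$ is therefore determined by the two ends of the orbit. As $m\to+\infty$ we have $H(p+m)\to I$.

For the other end, note that the reflected sequence $\tilde y_m=-y(p-m)$ also solves (3.8). At zeroth order it equals $m-p$, and its corrections obey (3.7). Its variables (4.1) at $m=0$ are

$$
\tilde\xi=-\frac\xi\sigma,\qquad \tilde h=\frac h{\sigma^2},\qquad \sigma=1+\frac h\xi.
$$

Applying the same limit to this sequence gives $H(p-m)\to\tilde I-i\pi$, where $\tilde I=I(\tilde\xi,\tilde h)$. The term $-i\pi$ comes from the branch of $\log y$ for ${\rm Im}\,p<0$. Thus

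$$
\sum_{m\in\mathbb Z}K(p+m)=\tilde I-I-i\pi,\qquad \tilde I-I=J(\xi,h)-f(\xi,h), \tag{4.9}
$$

where

$$
J(\xi,h)=\frac1\xi+\frac h{2\xi^2}+\log\sigma+f\Big(-\frac\xi\sigma,\frac h{\sigma^2}\Big). \tag{4.10}
$$

At zeroth order $\tilde I-I=\pi\cot\pi p$. At every order it is periodic and meromorphic, with poles only at the integers, since by (3.8) the same is true of the poles of $y$ and $1/y$. The decay of $K$ shows that $\tilde I-I\to i\pi$ as ${\rm Im}\,p\to-\infty$. By complex conjugation it tends to $-i\pi$ as ${\rm Im}\,p\to+\infty$. In particular, its residue at $p=0$ is exactly 1.

We now fold the integral (3.4) onto one period using (4.9), and move the contour to ${\rm Im}\,p\to+\infty$. The vertical sides cancel by periodicity, and only the pole at $p=0$ is crossed. Since $f(\xi,h)$ is regular there,

$$
\langle W\rangle=\mathop{\rm Res}_{p=0}\ e^{2\pi ip}J=e^{2\pi ip_0}\mathop{\rm Res}_{\xi=0}\ \frac JV\,\exp\Big(2\pi i\int_0^\xi\frac{d\xi'}V\Big).
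$$

The second equality uses (4.8).

Finally we eliminate $p_0$. Each order of $\langle W\rangle$ is a real polynomial in $\log\mu R$. The continuation $R\to iR$ is therefore implemented by the operator $\exp(\frac{i\pi}2R\partial_R)$. It makes $\hat\Lambda$ real, so that $p_0$ is real and $e^{2\pi ip_0}$ is a pure phase. Taking the real part of the logarithm removes this phase and leaves $\cos(\frac\pi2R\partial_R)\log\langle W\rangle$ on the left side.

For $b=b(1/R)$, eq. (1.4) gives $R\partial_R=-\frac{2b^2}{1+b}\partial_b$. We arrive at

$$
\boxed{\ \log\langle W\rangle=\sec\Big(\frac{\pi b^2}{1+b}\frac{d}{db}\Big)\log|A(b)|,\qquad A(b)=\mathop{\rm Res}_{\xi=0}\ \frac JV\,\exp\Big(2\pi i\int_0^\xi\frac{d\xi'}V\Big).\ } \tag{4.11}
$$

In $J$ and $V$, the function $h(\xi,b)=b+\dots$ is the series solution of

$$
I(\xi,h)=\frac1{2b}-\frac12\log b, \tag{4.12}
$$

and the residue is taken after expanding in $b$. Each order requires only finitely many Taylor coefficients of the functions (4.5) at $\xi=0$.

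### 4.3 Four- and five-loop contributions

The functions $f_0$, $f_1$ and $f_2$ suffice through five loops. The expansion is carried out in Appendix A and gives (1.5). In terms of the MS coupling $g=g(1/R)$, using (2.14),

$$
\langle W\rangle=1+\frac{\pi^2}2\Big[g^2-\frac{22}3g^3+\Big(61+\frac{13}2z_2\Big)g^4-\Big(\frac{1786}3+\frac{1526}{15}z_2-\frac{172}3z_3\Big)g^5+\dots\Big]. \tag{4.13}
$$

Appendix B recovers the three- and four-loop coefficients without using this section.

### 4.4 Discussion

Let us compare with the diagrammatic result of [4], setting $R=1$. At short distances the mode-regularized propagator of [4] is ${\rm Re}\,(\tau+i\delta)^{-2}$. At one loop and for $\tau\gg\delta$, it gives

$$
\mathcal W_0=1-g_0\log\frac\tau\delta,\qquad \frac{y'}{Z}=1-g_0\big(\log p\delta+\gamma_{\rm E}+1\big).
$$

The definition of $b$ in Sec. 2.3 then yields $b=g_0+2(1+\log\delta)\,g_0^2+\dots$. Substituting into (1.5), the coefficient of $\pi^2g_0^3$ is

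$$
2+2\log\delta-\frac{11}3=2\log\delta-\frac53.
$$

This agrees with (1.3), including the finite part.

In the full SYM theory, our results fix the terms $\lambda^n\zeta^{2n}$ of the expectation value and $\lambda^n\zeta^{2n+1}$ of the beta function, for every $n$. They do not determine the lower powers of $\zeta$, which involve bulk vertices. We also make no claim that the series (4.11) converges.

## 5 $\zeta$-deformed latitude loop

The two-parameter loop of [4] is the unit circle with

$$
n^m=(\sin\theta_0\cos\tau,\ \sin\theta_0\sin\tau,\ \cos\theta_0,0,0,0),\qquad \zeta_1=\zeta\cos\theta_0,\quad\zeta_2=\zeta\sin\theta_0.
$$

In the ladder limit its propagator is (3.1) multiplied by

$$
n(\tau)\cdot n(0)=1+\tfrac12\sin^2\theta_0\,\big(2\sinh\tfrac t2\big)^2. \tag{5.1}
$$

This factor is symmetric under $t\to2\pi i-t$, so (3.4) still holds. It is an even series $1+O(t^2)$, so (3.6) also holds.

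The only change is that the right side of (3.5) acquires an extra term, equal to $\frac12\sin^2\theta_0$ times its own second difference. This term is finite and obeys the same bounds. The argument of Sec. 3.2 therefore applies, and at $\varepsilon=0$ we obtain

$$
U(p+1)+U(p-1)-2U(p)=-\frac g{y(p)},\qquad U=y+\frac{g\sin^2\theta_0}{2y}. \tag{5.2}
$$

Eqs. (3.4), (3.6) and (5.2) determine the latitude loop to all orders.

The loop is made finite by the factor $Z$ of the straight line, at fixed $\theta_0$. Hence $\theta_0$ is not renormalized in the ladder limit, and

$$
\beta_i=\zeta_i\,B\Big(\frac{\lambda(\zeta_1^2+\zeta_2^2)}{8\pi^2}\Big),\qquad i=1,2. \tag{5.3}
$$

At two loops this agrees with the ladder $\beta_2$ computed in [4], and with the large $\zeta$ part of the $\beta_1$ proposed there.

## A Expansion of the residue to five loops

Write $f=\sum f_{kj}h^k\xi^j$. From (4.5) and (4.6), $f_{00}=0$ and

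$$
f_{01}=z_2,\quad f_{02}=-z_3,\quad f_{10}=1-\tfrac12z_2,\quad f_{11}=z_3-z_2,\quad f_{20}=\tfrac32z_2-\tfrac52.
$$

Expanding (4.10) in $h$, its polar part is $\sum_{l\ge1}J_l(h)\,\xi^{-l}$, with

$$
J_l=\delta_{l1}+\frac h2\,\delta_{l2}+(-h)^l\Big[-\frac1l+\sum_{k+j\ge1}\binom{2k+2j+l-1}{j+l}f_{kj}\,h^{k+j}\Big]. \tag{A.1}
$$

To the accuracy we need,

$$
\begin{aligned}
J_2&=\tfrac12h-\tfrac12h^2+(3-\tfrac12z_2)h^3-(25-5z_2-5z_3)h^4, &\qquad J_4&=-\tfrac14h^4,\\
J_3&=\tfrac13h^3-(4-z_2)h^4+(50-15z_2-9z_3)h^5, & J_5&=\tfrac15h^5.
\end{aligned}
$$

Let $a$ and $V_0$ be the values of $h$ and $V$ at $\xi=0$. Eq. (4.12) gives

$$
a=b+(2-z_2)b^3+(4z_2-7)b^4+\dots, \tag{A.2}
$$

$$
h=a+2z_2a^2\xi+O(a^3\xi,\,a^2\xi^2),\qquad V=V_0+O(a^2\xi),
$$

$$
V_0=1+a+(z_2-2)a^2+(10-6z_2)a^3+\dots.
$$

Expanding the exponential in (4.11),

$$
A=\sum_{j\ge0}\frac{(2\pi i)^j}{j!}\,m_j,\qquad m_j=\mathop{\rm Res}_{\xi=0}\ \frac JV\Big(\int_0^\xi\frac{d\xi'}V\Big)^j.
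$$

We showed below (4.10) that $m_0=1$. For $j\ge1$,

$$
V_0^{\,j+1}m_j=J_{j+1}(a)+2z_2a^2J_{j+2}'(a)+O(a^{j+4}),
$$

so that

$$
\begin{aligned}
m_1&=\tfrac12\big[a-3a^2+(15-3z_2)a^3-(105-36z_2-10z_3)a^4\big]+O(a^5),\\
m_2&=\tfrac13a^3+(z_2-5)a^4+(66-21z_2-9z_3)a^5+O(a^6),\\
m_3&=-\tfrac14a^4+O(a^5),\qquad m_4=\tfrac15a^5+O(a^6).
\end{aligned}
$$

The real part of $\log A$ contains only the even cumulants of the $m_j$:

$$
\begin{aligned}
\log|A|&=2\pi^2(m_1^2-m_2)+\tfrac23\pi^4\big(m_4-4m_1m_3+12m_1^2m_2-6m_1^4\big)+O(a^6)\\
&=\tfrac{\pi^2}2\Big[a^2-\tfrac{22}3a^3+(59-13z_2)a^4-\big(564-\tfrac{1118}5z_2-56z_3\big)a^5\Big]+O(a^6)\\
&=\tfrac{\pi^2}2\Big[b^2-\tfrac{22}3b^3+(63-15z_2)b^4-\big(622-\tfrac{1268}5z_2-56z_3\big)b^5\Big]+O(b^6).
\end{aligned}
$$

The operator in (4.11) is $1+\frac34z_2(R\partial_R)^2+\dots$, and

$$
(R\partial_R)^2\big(b^2-\tfrac{22}3b^3\big)=24b^4-408b^5+\dots.
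$$

Therefore

$$
\log\langle W\rangle=\frac{\pi^2}2\Big[b^2-\frac{22}3b^3+(63+3z_2)b^4-\Big(622+\frac{262}5z_2-56z_3\Big)b^5+\dots\Big]. \tag{A.3}
$$

Exponentiating gives (1.5).

## B Check of the four-loop term in dimensional regularization

Set $\mu=R=1$ and write $\langle W\rangle=1+\pi^2\sum_nw_n(\varepsilon)g^n$ in $d=4-2\varepsilon$. We compute $w_1$ and $w_2$ from diagrams, and then use the fixed point to determine $w_3(0)$ and $w_4(0)$.

The Fourier coefficients of $D_{\rm circle}$ on $(0,2\pi)$ are

$$
d_0=\frac{\Gamma(2\varepsilon-1)}{\Gamma(\varepsilon)^2},\qquad d_n=\frac{d_0}\varepsilon\,r_n,\qquad r_n=(n+\varepsilon)Q_n,\qquad Q_n=\prod_{k=1}^n\frac{k-\varepsilon}{k+\varepsilon}.
$$

The bare one- and two-loop coefficients are $T_1=2\pi^2d_0$ and

$$
T_2=\frac\pi2\int_0^{2\pi}\!d\tau\,d\tau'\,|\tau-\tau'|\,D(\tau)D(\tau')=\frac12T_1^2-4\pi^2\sum_{n\ge1}\frac{(d_n-d_0)^2}{n^2}.
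$$

Taking differences of $Q_n$ and of $(n+\frac12)Q_n^2$ gives the telescoping sums

$$
\sum_{n\ge1}\frac{r_n}{n^2-\varepsilon^2}=\frac1{2\varepsilon},\qquad \sum_{n\ge1}r_n^2\,\frac{(1-4\varepsilon)n^2+\varepsilon^2}{(n^2-\varepsilon^2)^2}=-\frac12.
$$

After these are subtracted, the remaining sums converge at $\varepsilon=0$, and

$$
\sum_{n\ge1}\frac{(r_n-\varepsilon)^2}{n^2}=-\frac32-2\varepsilon-(8+2z_2)\varepsilon^2+\dots.
$$

With $g_0=g+g^2/\varepsilon+\dots$, we obtain

$$
w_1=-\varepsilon-2\varepsilon^2-(4+z_2)\varepsilon^3+\dots,\qquad w_2=\tfrac12+6\varepsilon+(30+7z_2)\varepsilon^2+\dots.
$$

By (2.11), the fixed point is $g_*=\varepsilon+\varepsilon^2+z_2\varepsilon^3+\dots$. There $\partial_g\langle W\rangle=0$, because the one-point function of the perturbing operator vanishes on a conformal defect [3, 5]. Order $\varepsilon$ of this condition holds identically. Orders $\varepsilon^2$ and $\varepsilon^3$ give

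$$
w_3(0)=-\tfrac{11}3,\qquad 3w_3'(0)+4w_4(0)=-46-14z_2. \tag{B.1}
$$

Next we impose (1.6), whose expansion is

$$
\langle W\rangle_*=1+\pi^2\big(-\tfrac12\varepsilon^2+\tfrac13\varepsilon^3+\tfrac14z_2\varepsilon^4+\dots\big).
$$

Orders $\varepsilon^2$ and $\varepsilon^3$ are already satisfied, which tests (1.6). Order $\varepsilon^4$ gives

$$
w_3'(0)+w_4(0)=-\tfrac{51}2-\tfrac{23}4z_2. \tag{B.2}
$$

Solving (B.1) and (B.2), we find $w_4(0)=\frac{61}2+\frac{13}4z_2$. Both $w_3(0)$ and $w_4(0)$ agree with (4.13).
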